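# Defining relations for the decomposition group of a line and of every smooth plane curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedén and Zimmermann proved that the group Dec(L) of plane Cremona transformations preserving a line is generated by its linear elements and one quadratic involution. We determine all relations between these generators, and show that Dec(L) is the amalgam of three linear algebraic groups along their pairwise intersections. For every smooth plane curve C, we show that Dec(C) is presented by its elements of degree at most 2 and relations of length three. These results follow from a simple connectivity theorem valid for all irreducible plane curves.

## 1. Introduction

Let k be an algebraically closed field of any characteristic. For an irreducible curve C ⊂ ℙ², let Dec(C) ⊂ Bir(ℙ²) be the group of maps that restrict to a birational map of C.

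### Known results

Answering a question of Blanc, Pan and Vust [BPV], Hedén and Zimmermann [HZ] proved that, for a line L, the group Dec(L) is generated by its linear elements and one quadratic map. They also proved that it is not a nontrivial amalgam of two groups. Ducat, Hedén and Zimmermann [DHZ] extended generation in degree ≤ 2 to conics and, in characteristic ≠ 2, to rational cubics. They showed that it fails for some rational curves of higher degree. For smooth complex cubics, generation by quadratic maps is due to Pan [Pa].

These theorems give generators only. Defining relations are known for the whole Cremona group. Gizatullin [Gi] showed that relations of length three between quadratic maps suffice. Wright [Wr], building on Iskovskikh [Is], wrote Bir(ℙ²) as an amalgam of three groups, one of them infinite-dimensional. Urech and Zimmermann [UZ], building on Blanc [Bl], found explicit relations for the Noether–Castelnuovo generators.

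These presentations do not restrict to Dec(C), because deriving a relation may require maps that contract C or raise its degree. To my knowledge, no presentation of Dec(C) was known for a line, a conic or a cubic.

### New results

Let L be the line at infinity of 𝔸², so that the linear elements of Dec(L) form the affine group A = Aff₂(k). Put

$$\sigma(x,y)=\Big(1-x,\ \frac{x(1-x)}{y}\Big).$$

This quadratic involution preserves L. Its base points are (0,0), (1,0) and [0:1:0]. Define elements of A by

$$\tau=(1-x,-y),\qquad h_c=(x,cy),\qquad \mu=(x-y,-y),\qquad \nu_a=(ax,\ a(x-y)).$$

**Theorem A.** *Dec(L) is generated by A and σ. A complete set of relations consists of the relations of A together with*

$$\sigma^2=(\sigma\tau)^2=(\sigma h_c)^2=(\sigma\mu)^3=1\qquad(c\in k^*),$$

$$\sigma\,\nu_a\,\sigma\,\nu_{1-1/a}\,\sigma\,\nu_{1/(1-a)}=1\qquad(a\in k\setminus\{0,1\}).$$

In the coordinates s = x/y and t = (x−1)/y, the line L becomes the diagonal of ℙ¹×ℙ¹. Let H ≅ PGL₂(k)×ℤ/2 be the group of automorphisms of ℙ¹×ℙ¹ preserving the diagonal. Let θ be a quadratic map with base points (0,0), (1,0), (0,1). Then θ(L) is a conic, and we put B = θ⁻¹Aut(ℙ², θ(L))θ ≅ PGL₂(k).

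**Theorem B.** *Dec(L) is the free product of A, B and H amalgamated along their pairwise intersections*

$$A\cap B\cong S_3,\qquad A\cap H\cong \mathrm{Aff}_1(k)\times\mathbb Z/2,\qquad B\cap H\cong k^*\rtimes\mathbb Z/2 .$$

By [HZ], two proper subgroups would not suffice. By conjugation, Theorems A and B give presentations of Dec(C) for every curve C that is Cremona equivalent to a line. This includes conics and rational cubics in every characteristic.

**Theorem C.** *Let C be a smooth plane curve and 𝒮 the set of elements of Dec(C) of degree at most 2. Then Dec(C) is generated by 𝒮, and the relations fg = h that hold with f, g, h ∈ 𝒮 form a complete set of relations.*

We do not claim Theorem C for singular cubics.

A *pencil* will mean a subfield φ = k(x) of k(ℙ²) such that k(ℙ²) = k(x,y) for some y. Two pencils are *adjacent* if together they generate k(ℙ²). Let 𝒫 be the flag complex of this graph: its simplices are the finite sets of pairwise adjacent pencils.

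Given C, let δ(φ) be the degree of the restriction of x to C, with δ(φ) = 0 if this restriction is constant. Let $\mathcal P_{\le d}$ and $\mathcal P_{[1,d]}$ be the full subcomplexes defined by δ ≤ d and by 1 ≤ δ ≤ d. We write *1-connected* for nonempty, connected and simply connected.

**Theorem D.** *Let C be any irreducible plane curve of degree n. Then $\mathcal P_{[1,d]}$ is 1-connected for every d ≥ max(1, n−1).*

The bound cannot be lowered in general, since a smooth plane curve of degree n ≥ 2 has gonality n−1.

As in [HZ], we treat separately the problems of lowering the degree of C and of not contracting C. Here this must be done for homotopies as well as for paths. The complex 𝒫 is a variant of Wright's complex. Products of trees were used for Jonquières groups in [LPU], and Lemma 1 is a version of the "bad simplex" argument (see [HV]). We do not assume any earlier generation or presentation theorem.

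## 2. Geometry of pencils

A *model* is a smooth projective surface with function field k(ℙ²). A *plane* is a model isomorphic to ℙ². **We identify each point of a plane with the pencil of lines through it.** We write $m_a$ for the multiplicity of C at a proper or infinitely near point a. A general point is always general with respect to finitely many earlier choices.

### Planes and quadrics

Two pencils φ, ψ are adjacent exactly when their intersection number is 1. They are then the rulings of a model Q = Q(φ,ψ) ≅ ℙ¹×ℙ¹, which we identify with the edge {φ,ψ}. For a ∈ Q, let $Q_a$ be the plane obtained by blowing up a and contracting the two fibres through a.

**(P1)** Distinct points φ, ψ of a plane are adjacent, and Q(φ,ψ) is obtained by blowing them up and contracting the line joining them. So the planes having both φ and ψ as points are exactly the $Q_a$. For a ≠ a′, the planes $Q_a$ and $Q_{a'}$ differ by a quadratic map. Its three base points are proper if a and a′ are not on a common fibre.

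**(P2)** The common neighbours of φ and ψ are the pencils $\chi_{ab}$ of curves of bidegree (1,1) through two points a, b not on a common fibre. Here a is proper, and b is proper or in the first neighbourhood of a. Two such pencils have intersection number 2 minus the number of common base points. So distinct ones are adjacent exactly when they share a base point. Those with base point a are the points of $Q_a$ other than φ and ψ. If C is a curve on Q, then

$$\delta(\chi_{ab})=\delta(\varphi)+\delta(\psi)-m_a-m_b .$$

### The product of trees of a pencil

Fix a pencil φ. Let $T_\varphi$ be the following square complex. Its vertices are the models on which φ defines a ℙ¹-bundle, its edges are elementary transformations, and its squares are given by pairs of elementary transformations in distinct fibres.

Such a model is specified by a homothety class of rank two lattices at each t ∈ ℙ¹, standard for almost all t. Thus $T_\varphi$ is the 2-skeleton of the restricted product of the Bruhat–Tits trees $T_t$ (see [Se, II.1]). The edges at a vertex in the direction of $T_t$ correspond to the points of the fibre over t. Every nonempty product of subtrees in $T_\varphi$ is 1-connected.

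An elementary transformation turns $\mathbb F_i$ into $\mathbb F_{i\pm1}$. The result is $\mathbb F_{|i-1|}$ unless the centre lies on a negative section. For a set M of vertices of $T_\varphi$, let [M] be the flag complex on M in which two vertices are adjacent when their distance in $T_\varphi$ is 2.

**(P3)** The 𝔽₀-vertices are the models Q(φ,ψ). By (P2), two of them are at distance 2 exactly when their second rulings are adjacent. The 𝔽₁-vertices correspond to the planes having φ as a point. Two of them are at distance 2 exactly when the planes differ by a quadratic map.

**(P4)** Suppose δ(φ) = d ≥ 1. Then C is a curve on each $S\in T_\varphi$, and we let γ(S) be its self-intersection. If $S\cong\mathbb F_i$ and E is a section with E² = −i, then

$$\gamma(S)=i\,d^2+2d\,(C\cdot E).\tag{1}$$

In particular γ(Q(φ,ψ)) = 2d·δ(ψ).

The elementary transformation at a changes γ by $d(d-2m_a)$. Hence γ is a constant plus a sum of functions $\gamma_t$ on the trees $T_t$. Distinct points a, a′ of a fibre satisfy $m_a+m_{a'}\le d$, so each $\gamma_t$ is convex along geodesics.

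## 3. Topological lemmas

An inclusion is a *1-equivalence* if it is bijective on π₀ and on all fundamental groups.

Let Y ⊂ X be flag complexes with the same vertices. Call an edge of X *new* if it is not in Y. A *detour* for a new edge is a vertex joined in Y to both its ends.

Suppose that the detours of each new edge span a nonempty connected subgraph of Y. Replacing the edge by the path through a detour then gives a well-defined homotopy class of paths in Y. Call a triangle of X *fillable* if these replacements turn its boundary into a null-homotopic loop of Y. A triangle is fillable in each of the following cases:

- it has at most one new edge;
- some vertex is joined in Y to all three of its vertices;
- it is a face of a tetrahedron whose other faces are fillable.

**Lemma 1.** *An inclusion Y ⊂ X of flag complexes is a 1-equivalence in each of these cases.*

*(a) X is obtained from Y by adding pairwise non-adjacent vertices with 1-connected links.*

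*(b) X and Y have the same vertices, the detours of each new edge span a nonempty connected subgraph of Y, and all triangles are fillable.*

*Proof.* Part (a) is van Kampen's theorem. In (b), the replacements extend to a retraction of the 2-skeleton of X onto that of Y. Moreover, each new edge is homotopic in X to its replacement. ∎

**Lemma 2.** *Let $\Sigma\subset T_\varphi$ be a 1-connected full subcomplex, and let M be the set of its vertices $\mathbb F_i$ with i of a given parity. Suppose that M is nonempty and that any two vertices of M at distance 2 have a common neighbour in Σ. Then [M] is 1-connected.*

*Proof.* For a vertex U of Σ outside M, the neighbours of U in M span a nonempty, possibly infinite, simplex $\Delta_U$ of [M]. Map the 1-skeleton of Σ to [M] by fixing M and sending U to a vertex of $\Delta_U$. The boundary of a square goes into a union of two intersecting simplices, so the map extends to Σ. By hypothesis, every edge path of [M] is homotopic to the image of a path in Σ. ∎

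**Lemma 3.** *Let ε ∈ {0,1}. Let M be the set of vertices $S\cong\mathbb F_i$ of $T_\varphi$ with i ≡ ε mod 2 that satisfy a fixed one of the following conditions.*

1. *The coordinate of S in a given tree $T_t$ lies in a given nonempty subtree.*
2. *γ(S) = c. Here δ(φ) = 1, c ≥ 1 and c ≡ ε mod 2.*
3. *γ(S) = 8. Here δ(φ) = 2 and C has geometric genus one.*

*Let $M_\varepsilon\subset M$ consist of the vertices isomorphic to $\mathbb F_\varepsilon$. Then $[M_\varepsilon]$ is 1-connected.*

*Proof.* **Step 1: [M] is 1-connected.** In case 1, apply Lemma 2 to a product of subtrees.

In case 3, adjunction gives $\gamma=4p_a(C)+4\ge 8$. An elementary transformation at a singular point of C lowers γ, so the minimum is 8. By (P4), the set {γ = 8} is a product of subtrees. It is stable under transformations at points of C, so both parities occur in it. Lemma 2 applies.

In case 2, γ changes by ±1 along each edge, and both signs occur at each vertex of each tree. Let Σ(α,β) be the full subcomplex α ≤ γ ≤ β, where β−α ≥ 2.

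Passing to Σ(α,β+1) attaches, for each vertex of level β+1, a cone over the graph formed by its descending edges and squares. This graph is complete multipartite with infinitely many parts. So it is connected, and its fundamental group is normally generated by triangles. Each triangle determines a 3-cube whose three opposite faces lie in Σ(α,β), and hence is already null-homotopic there. The inclusion is therefore a 1-equivalence.

The same holds for lowering α. These complexes exhaust $T_\varphi$, so Σ(c−1,c+1) is 1-connected. Apply Lemma 2 to it, noting that γ ≡ i mod 2 by (1).

**Step 2: moving into $M_\varepsilon$.** Let N ⊂ M be finite, and choose a midpoint for each pair in N at distance 2. These finitely many surfaces coincide over a dense open subset of ℙ¹. Choose points a and then b in distinct fibres over this subset:

- in case 1, both are general;
- in case 2, a is general and b is general on C;
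- in case 3, both are general on C.

Superscripts will denote elementary transformations at these points. In cases 2 and 3, C is not a negative section of any surface involved. So in all cases each transformation replaces $\mathbb F_i$ by $\mathbb F_{|i-1|}$. Thus $S\mapsto S^{ab}$ is a simplicial map [N] → [M]. It preserves the type $\mathbb F_\varepsilon$ and lowers every other index i by 2.

Let $S,S'\in N\cap M_\varepsilon$ be adjacent, with midpoint U. At least one of $U^a,U^b$ lies in M. That vertex lies in $M_\varepsilon$ and is at distance 2 from each of $S,S',S^{ab},S'^{ab}$. Also, S is adjacent to $S^{ab}$. Hence, on the 1-skeleton of $[N\cap M_\varepsilon]$, our map is homotopic to the inclusion within $[M_\varepsilon]$.

Finitely many repetitions move all of N into $M_\varepsilon$, which is therefore nonempty. Now take N to support a path in [M] between two vertices of $M_\varepsilon$, or a null-homotopy in [M] of a loop of $[M_\varepsilon]$. The lemma follows. ∎

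The next lemma is standard (compare [Ma]).

**Lemma 4.** *Let a group G act on a 1-connected flag complex X, transitively on vertices. Fix a vertex o, and let 𝒮 be the set of g such that go is equal or adjacent to o. Then G is presented by 𝒮 and the relations fg = h that hold with f, g, h ∈ 𝒮.*

*Proof.* Let Γ be the group so presented. The stabiliser $G_o$ embeds in Γ. The graph on $\Gamma/G_o$ defined by 𝒮 is connected and covers the 1-skeleton of X. By the relations, triangles lift to closed paths. So the covering extends over X and is an isomorphism. Hence Γ → G is bijective. ∎

## 4. Lowering the degree

In this section C is either an irreducible curve of degree n in ℙ², or a pencil of lines φ₀, with n = 1. In the second case we view C on each model as a linear system without fixed components, with $m_a$ its base multiplicities. We then put δ(φ) = φ·φ₀. Statements (P2) and (P4) remain valid.

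We use the Noether–Fano inequality in the following form.

**(NF)** *Let S be a model on which C is not contracted, and let ρ > n/3. If $K_S+C/\rho$ is nef, then $m_a>\rho$ for some point a ∈ S.*

To see this, take a birational morphism π: Z → S such that Z also dominates the original ℙ². With $E_i$ the total exceptional divisors,

$$K_Z+C_Z/\rho=\pi^*(K_S+C/\rho)+\sum_i(1-m_i/\rho)E_i .$$

The left side has intersection −3+n/ρ < 0 with the pullback of a line. So some $m_i$ exceeds ρ, and so does the multiplicity at the proper point below it.

**Proposition 5.** *If d ≥ max(2,n), then $\mathcal P_{\le d-1}\subset\mathcal P_{\le d}$ is a 1-equivalence.*

*Proof.* We first note:

(∗) *If a plane has a point with δ = d, and C has degree e ≤ 3d/2 on it, then it has a point with δ < d.*

Indeed e ≥ d ≥ n. If e > n, then (NF) with ρ = e/3 gives a point with δ < 2e/3 ≤ d. Otherwise e = d = n ≥ 2, so C is a curve, and any point of C will do.

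We first add the vertices with δ = d, joined only to vertices with δ < d. We then add the edges between them. We check the hypotheses of Lemma 1(a) and 1(b).

**Vertices.** Let δ(φ) = d, and let $\Sigma\subset T_\varphi$ be the full subcomplex γ < 2d². By (P3) and (P4), the link of φ in $\mathcal P_{\le d-1}$ is [M], where M is the set of 𝔽₀-vertices of Σ. Since d ≥ 2, we have C·E ≥ 0 in (1). Hence γ ≥ 0, and Σ contains only surfaces 𝔽₀ and 𝔽₁.

Let $S_0\cong\mathbb F_i$ minimise γ. All multiplicities on S₀ are at most d/2, so K+2C/d is not nef by (NF). This divisor has degree zero on fibres, so it is negative on E. That is, i−2+2(C·E)/d < 0, which by (1) says that S₀ ∈ Σ.

If i = 0, then M ≠ ∅. If i = 1, contract E. Then C has degree d+C·E < 3d/2, and (∗) again gives M ≠ ∅.

By convexity, moving one coordinate a step towards S₀ does not increase γ. So Σ is connected. In a nonconstant loop of Σ, take a vertex farthest from S₀. Its two neighbours either coincide or span with it a square of Σ whose fourth vertex is closer to S₀. Induction on the sum of the distances to S₀ shows that Σ is simply connected.

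Finally, two vertices of Σ at distance 2 have a midpoint in Σ. If they differ in one tree, this is convexity. If they differ in two trees, the values of γ at the two midpoints have the same sum as the values at the ends. By Lemma 2, [M] is 1-connected.

**Edges.** Let Q = Q(φ,ψ) with δ(φ) = δ(ψ) = d, and let a₀ ∈ Q have maximal multiplicity. Since $K_Q+2C/d\equiv0$, (NF) gives $m_{a_0}>d/2$. On $Q_{a_0}$ the degree of C is $2d-m_{a_0}$, so (∗) gives a detour.

The detours are the $\chi_{ab}$ with $m_a+m_b>d$. Those with base point a₀ are pairwise adjacent. For any other detour $\chi_{ab}$ we have $m_a+m_{a_0}>d$. So a and a₀ are not on a common fibre, and $\chi_{aa_0}$ is a detour adjacent to $\chi_{ab}$. Hence the detours span a connected graph.

**Triangles.** In a triangle $\{\varphi,\psi,\chi_{ab}\}$ with at least two new edges, all vertices have δ = d. Then $m_a+m_b=d$, and we may assume $m_a\ge d/2$. By (∗), the plane $Q_a$ has a point with δ < d. It is adjacent to all three vertices, so the triangle is fillable. ∎

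For C = φ₀, the complex $\mathcal P_{\le1}$ is a cone with apex φ₀. So Proposition 5 shows that 𝒫 is 1-connected. Applying the proposition to a curve now gives:

**Corollary 6.** *For an irreducible curve of degree n and d ≥ max(1,n−1), the complex $\mathcal P_{\le d}$ is 1-connected.*

## 5. Removing the pencils with δ = 0

Theorem D follows from Corollary 6 and the next result.

**Proposition 7.** *For every irreducible curve C and every d ≥ 1, the inclusion $\mathcal P_{[1,d]}\subset\mathcal P_{\le d}$ is a 1-equivalence.*

*Proof.* Let v be the order of vanishing along C. Define the *weight* of a pencil as follows. If δ(φ) > 0, put w(φ) = 0. Otherwise write φ = k(x) with v(x) > 0, and put w(φ) = v(x).

If w(φ) > 0, the centre of v on any Q(φ,ψ) is a fibre or a point. So every neighbour of φ has δ ≤ 1 and lies in $\mathcal P_{\le d}$.

Let $Y_m\subset\mathcal P_{\le d}$ be the full subcomplex w ≤ m. Then $Y_0=\mathcal P_{[1,d]}$. It suffices to fix m ≥ 1 and show that $Y_{m-1}\subset Y_m$ is a 1-equivalence.

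On a model S, blow up the centre of v repeatedly until it is a curve. Let $p_1,\dots,p_N$ be the points blown up, and let $\lambda_i$ be the least value of v on the maximal ideal of $p_i$. Put $\lambda_i=0$ for i > N. The sequence $(\lambda_i)$ is non-increasing. For a local equation of a curve D at p₁,

$$v(D)=\sum_i\lambda_i\operatorname{mult}_{p_i}(D).$$

Put $r(S)=\#\{i:\lambda_i=m\}$, and write r(φ,ψ) for r(Q(φ,ψ)).

**Step 1: r on a tree.** Let φ = k(x) with v(x) = m. For $S\in T_\varphi$, let F be the fibre x = 0. Then λ₁ ≤ m, and r(S) depends only on the coordinate of S in the tree T₀. An elementary transformation in F has one of three effects.

- If its centre is not p₁ (in particular if N = 0), it prefixes v(F) = m to the sequence. So r increases by 1.
- If its centre is p₁ and λ₁ = m, then v vanishes on the strict transform of F, that is, takes the value 0 there. The first term of the sequence is deleted, and r decreases by 1.
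- If its centre is p₁ and λ₁ < m, the new first term is m−λ₁ < m. So r stays 0.

Thus, at a vertex with r > 0, one edge lowers r and all the others raise it. Once r has increased along a geodesic, it keeps increasing. It follows that {r = 0} is a nonempty subtree of T₀.

**Step 2: vertices.** On Q(φ,ψ) we have λ₁ = min(m, w(ψ)). So w(ψ) < m exactly when r(φ,ψ) = 0. By Step 1 and Lemma 3(1), the link of φ in $Y_{m-1}$ is 1-connected.

Let $Y_{m,j}$ be the flag complex obtained from $Y_m$ by omitting the edges {φ,ψ} with w(φ) = w(ψ) = m and r(φ,ψ) > j. By Lemma 1(a), $Y_{m-1}\subset Y_{m,0}$ is a 1-equivalence. It remains to check Lemma 1(b) for

$$Y=Y_{m,j-1}\subset Y_{m,j}\qquad(j\ge1).$$

**Step 3: edges.** Let Q = Q(φ,ψ) be a new edge, and let p = p₁ ∈ Q. Both fibres through p have value m = λ₁, so neither passes through p₂. Hence the plane $Q_p$ has sequence λ₂, λ₃, …, and $r(Q_p)=j-1$. We claim:

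(∗∗) *Given finitely many points of $Q_p$ that are vertices of Y, a general point η of $Q_p$ is joined in Y to all of them.*

Indeed, η is adjacent to φ and w(η) = λ₂ ≤ m, so η is a vertex of Y. For each given point q, the model Q(q,η) coincides near the generic point of the centre of v with the blow-up of $Q_p$ at q. So r(q,η) ≤ j−1, proving (∗∗).

Every detour χ satisfies r(φ,χ) < j. By Step 1, p must be a base point of χ, so χ is a point of $Q_p$. By (∗∗), detours exist, and any two are joined in Y to a third.

**Step 4: triangles.** Let {φ,ψ,χ} be a triangle of $Y_{m,j}$ with at least two new edges, one of which is Q = Q(φ,ψ). All three weights equal m. Write $\chi=\chi_{ab}$. If p ∈ {a,b}, the triangle is fillable by (∗∗).

Otherwise, neither a nor b lies on or over a fibre through p. For if one did, Step 1 would give r(φ,χ) > j or r(ψ,χ) > j. So in the plane $\Pi=Q_a$ we are in the following situation:

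(†) *The vertices are three points q₁, q₂, q₃ of weight m in a plane Π with λ₁ = m and r(Π) = j. The centre p = p₁ lies on no line joining two of them.*

We show that every triangle satisfying (†) is fillable. Let ξ be the pencil of lines through p. The line $pq_i$ has value $w(q_i)=\lambda_1$, so it does not pass through p₂. Hence $r(\xi,q_i)=j-1$ for each i. If w(ξ) ≤ m, then ξ is joined in Y to all three vertices, and we are done.

If N = 1, then w(ξ) = 0. Otherwise w(ξ) = v(ℓ)−λ₁, where ℓ is the line through p₁ and p₂. This equals λ₂ ≤ m unless p₃ exists and lies on ℓ. So assume that ℓ passes through p₃.

Suppose first that the $q_i$ are not collinear. The quadratic transformation based at them is an isomorphism near p. It gives a plane Π′ in which the same three pencils are points satisfying (†). The line of Π′ through p₁ and p₂ avoids these three points, so it is a smooth conic in Π. This conic has intersection number 2 with ℓ, and therefore does not pass through p₃. The preceding argument thus applies in Π′.

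If the $q_i$ are collinear, take a general point η ∈ Π. It has weight m. The three triangles $\{q_i,q_l,\eta\}$ satisfy (†) and are not collinear. They are fillable, and hence so is the fourth face of the tetrahedron. ∎

## 6. Smooth curves: proof of Theorem C

Let C be smooth of degree n. If n ≥ 4, it is known that Dec(C) is linear (see [BPV]), so there is nothing to prove. Indeed, the base multiplicities of an element of degree e sum to 3(e−1). Hence n ≥ en−3(e−1), which forces e = 1.

Let n ≤ 3. Put d = max(1,n−1) and $\mathcal P_C=\mathcal P_{[1,d]}$. This complex is 1-connected by Theorem D. All its vertices have δ = d, since a curve of genus one has no function of degree 1. On each edge Q, the curve C has bidegree (d,d) and is smooth, by the genus formula. The pencil $\chi_{ab}$ lies in $\mathcal P_C$ exactly when $m_a+m_b=d$.

Call a plane *admissible* if C is a curve of degree n on it. Let 𝒳 be the flag complex of admissible planes, two being adjacent if they differ by a quadratic map.

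The group Dec(C) is transitive on admissible planes, because isomorphic smooth plane curves of the same degree n ≤ 3 are projectively equivalent. For cubics, this holds since any two line bundles of degree 3 differ by a translation. By Lemma 4, it suffices to show that 𝒳 is 1-connected.

For $\varphi\in\mathcal P_C$, let $\mathcal X_\varphi\subset\mathcal X$ be spanned by the planes having φ as a point. By (P3) and (1), these are the 𝔽₁-vertices of $T_\varphi$ with γ = 1, 3 or 8, according as n = 1, 2 or 3. By Lemma 3, $\mathcal X_\varphi$ is 1-connected.

**A map f from the 2-skeleton of $\mathcal P_C$ to 𝒳.** Choose $f(\varphi)\in\mathcal X_\varphi$ for each φ. For an edge Q = {φ,ψ}, choose an admissible plane $Q_a$. This means a ∈ C if n is 1 or 3, and a ∉ C if n = 2. Send the edge to a path in $\mathcal X_\varphi$ from f(φ) to $Q_a$, followed by a path in $\mathcal X_\psi$ to f(ψ).

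The homotopy class of this path is independent of the choices. Indeed, $\mathcal X_\varphi$ and $\mathcal X_\psi$ are 1-connected, and the admissible $Q_a$ are pairwise adjacent. Consequently, the boundary of any triangle contained in an admissible plane has null-homotopic image.

Consider a triangle $\{\varphi,\psi,\chi_{ab}\}$, labelled so that a ∈ C. If n is 1 or 3, it lies in the admissible plane $Q_a$. If n = 2 and b is proper, it lies in the admissible plane $Q_b$.

In the remaining case, n = 2 and the triangle consists of three collinear points of $Q_a$, on which C is a line. Adding a general point of $Q_a$ gives a tetrahedron of $\mathcal P_C$. Its other three faces are non-collinear, hence of the previous kind. Thus f extends over all triangles.

Every admissible plane lies in some $\mathcal X_\varphi$, so 𝒳 is connected.

**Edges of 𝒳.** A quadratic map between admissible planes has exactly n base points on C. If n ≥ 2, one of these is a proper point φ, and the edge lies in $\mathcal X_\varphi$. The same conclusion holds if n = 1 and there is a proper base point φ off C.

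Otherwise n = 1, and the only proper base point is some p ∈ C. Let p′ be the base point in its first neighbourhood. The quadratic map based at p, p′ and a general point q gives a third admissible plane, adjacent to both given planes. In each of the two given planes, q is a proper base point off C of the map to the third. So the edge is homotopic to a path of two edges of the previous kind.

**Loops.** It therefore suffices to consider a loop of planes $\Pi_i$ whose i-th edge $\Pi_{i-1}\Pi_i$ lies in some $\mathcal X_{\varphi_i}$. The pencils $\varphi_i$ and $\varphi_{i+1}$ are points of $\Pi_i$, so they are equal or adjacent. The given loop is freely homotopic to the image under f of the loop $(\varphi_i)$. It is therefore null-homotopic. ∎

## 7. The line: proofs of Theorems B and A

Let C = L and G = Dec(L). A *line plane* is a plane on which L is a line, and a *conic plane* is one on which L is a conic. We identify each with the set of its points that lie in $\mathcal P_L$. These are the points off L in a line plane, and the points on L in a conic plane.

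For an edge Q of $\mathcal P_L$, the plane $Q_a$ is a line plane if a ∈ L, and a conic plane otherwise.

A *triple* will mean three non-collinear points off L in a line plane. Equivalently, it is a triangle $\{\varphi,\psi,\chi_{ab}\}$ of $\mathcal P_L$ with a and b both proper. A triple lies in exactly one line plane and exactly one conic plane. Any three points of L in a conic plane form a triple.

Let W be the poset of edges, triples, line planes and conic planes, ordered by inclusion. We identify posets with their order complexes.

**Lemma 8.** *W is 1-connected.*

*Proof.* The vertex links of $\mathcal P_L$ are 1-connected, by Lemma 3(2) with c = 2. Apply Lemma 1(a) to the barycentric subdivision of $\mathcal P_L$. With Theorem D, it shows that the poset V of simplices with at least two vertices is 1-connected.

Consider a simplex containing an edge Q. Its other vertices $\chi_{ab}$ give pairwise intersecting pairs {a,b}, each with exactly one member on L. A bipartite graph has no triangles, so these pairs have a common member, which can be taken proper. Hence the simplex lies in some $Q_a$.

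Distinct planes $Q_a$ and $Q_b$ share only the ends of Q and possibly $\chi_{ab}$. So the intersection of all line planes and conic planes containing a given simplex of V belongs to W. This defines an order-preserving map V → W.

Each ω ∈ W is itself an intersection of such planes. So the preimage of $W_{\le\omega}$ consists of the finite subsets of ω with at least two elements. This poset is directed, hence contractible. Quillen's fibre lemma [Qu, Proposition 1.6] states that a poset map with all these preimages contractible is a homotopy equivalence. ∎

**Proof of Theorem B.** The group G is transitive on line planes, and A is transitive on ordered non-collinear triples of 𝔸². Thus G is transitive on pairs consisting of an edge and a triple containing it.

Take the edge {(0,0),(1,0)}, the triple {(0,0),(1,0),(0,1)}, and the two planes containing this triple. Since G preserves the four types of elements of W, these four elements span a strict fundamental domain.

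A group acting on a 1-connected simplicial complex with a strict fundamental domain is the direct limit of the stabilisers of the simplices of that domain [BH, Corollary II.12.21]. Here the stabilisers of the line plane, the conic plane and the edge are A, B and H, and that of the triple is A∩B. This gives the amalgam.

Finally, A∩B permutes three non-collinear points of 𝔸². The group A∩H is the stabiliser in H of a point of the diagonal. The group B∩H is the stabiliser in B of a pair of points of the conic. These are the stated groups. ∎

Let 𝒳′ be the flag complex of line planes, two being adjacent if they differ by a quadratic map with three *proper* base points. Such a map has two base points off L. So, by (P1), two line planes are adjacent exactly when they contain a common edge of $\mathcal P_L$.

**Lemma 9.** *𝒳′ is 1-connected.*

*Proof.* Send each line plane to itself, each triple to its line plane, and each edge to some line plane containing it. This defines a simplicial map to 𝒳′ from W with the conic planes removed.

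The link in W of a conic plane is the incidence graph of pairs and triples of points of the conic. The line planes containing a given edge span a simplex. So the image of a loop in this link is homotopic to the loop of line planes given by a cyclic sequence of triples, consecutive ones sharing a pair.

The triples in an N-element set are the vertices of the convex polytope

$$\Big\{u\in[0,1]^N:\ \sum u_i=3\Big\}.$$

Its edges join the triples that share a pair, and all its 2-faces are triangles. So the loop is null-homotopic in the flag complex 𝒳′, and the map extends to W.

Every edge of 𝒳′ is homotopic to the image of a path "line plane, edge, line plane" in W. The lemma now follows from Lemma 8. ∎

**Proof of Theorem A.** We first check that the relations hold. In the coordinates (s,t),

$$\sigma=(1/s,1/t),\quad \tau=(t,s),\quad h_c=(s/c,t/c),\quad \mu=(1-s,1-t).$$

This gives the first line of relations. In the coordinates (x,u) with u = y/x,

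$$\sigma\nu_a=\Big(1-ax,\ \frac1{1-u}\Big).$$

So $\sigma\nu_a\sigma\nu_b\sigma\nu_c=(1-a+ab-abc\,x,\ u)$. This is the identity for b = 1−1/a and c = 1/(1−a).

Let Γ be the group with the stated presentation, and π: Γ → G the natural homomorphism. It is injective on A.

The group A is transitive on non-collinear configurations of one point on L and two points off L. Hence the quadratic elements of G with three proper base points form the double coset AσA. By Lemmas 4 and 9, G is presented by 𝒮 = A ∪ AσA and the relations fg = h within 𝒮.

Let $\widetilde{\mathcal S}=A\cup A\sigma A\subset\Gamma$. We claim that, for g ∈ A:

1. if π(σgσ) ∈ A, then σgσ ∈ A in Γ;
2. if π(σgσ) ∈ AσA, then σgσ ∈ AσA in Γ.

Claim 1 shows that π maps $\widetilde{\mathcal S}$ bijectively onto 𝒮. Together, the claims show that the inverse bijection respects every relation fg = h. It therefore extends to a homomorphism G → Γ inverse to π. So it remains to prove the claims.

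Let Z be the set of base points of σ, and put $D=\{h_c : c\in k^*\}$. The degree of π(σgσ) is 4−|Z ∩ g⁻¹Z|. The stabiliser of Z in A is ⟨D,τ⟩. In Γ, the involution σ commutes with τ and inverts the elements of D. This proves Claim 1.

In Claim 2, the sets Z and g⁻¹Z share exactly two points. We may multiply g on either side by elements of ⟨D,τ⟩. There are two cases.

*The shared points are (0,0) and (1,0).* We may assume that g fixes both. Then g = (x+βy, cy) with β ≠ 0, so g ∈ DμD. The relation (σμ)³ = 1 gives σμσ ∈ AσA.

*One shared point is [0:1:0].* Then g fixes it, and we may assume that g also fixes (0,0). So g = (ax, βx+cy). The third point of g⁻¹Z is (1/a, −β/(ac)). Since π(σgσ) has only proper base points, this point lies on none of the lines x = 0, x = 1, y = 0 contracted by σ. Hence a ≠ 1 and β ≠ 0, so $g\in D\nu_aD$. The last relation gives $\sigma\nu_a\sigma\in A\sigma A$. ∎
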